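# A short proof that generalized smoothness gives the exact price of anarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandan, Paccagnan and Marden proved that the price of anarchy of generalized congestion games equals the best generalized smoothness bound, and that both are given by a linear program in two variables. We give a short, elementary proof. It invokes no duality theorem, never examines an optimal solution of the program, and never computes the loads in a worst-case game. Tightness of smoothness comes from two operations on arbitrary games: playing games side by side, and rotating the players' roles. The linear program is then just the smoothness inequality for games with one resource. The same argument gives a general sufficient condition for smoothness to be tight, which also covers Roughgarden's tightness theorem.

## 1. The theorem

Fix $n\ge1$ and basis pairs $(C^j,F^j)$, $j=1,\dots,m$, where
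$$C^j:\{1,\dots,n\}\to\mathbb R_{\ge0},\qquad F^j:\{1,\dots,n\}\to\mathbb R .$$
Set $C^j(0)=F^j(0)=F^j(n+1)=0$. We assume that some $C^j$ is not identically zero, since otherwise there is no ratio to bound. No monotonicity is assumed, and $F^j$ may take either sign.

A game in the class $\mathcal G$ has players $1,\dots,k$ for some $k\le n$, and a finite set of resources. Each player has a nonempty set of actions, and each action is a set of resources. Resource $r$ carries a pair $(C_r,F_r)=\sum_j\alpha_r^j(C^j,F^j)$ with all $\alpha_r^j\ge0$. Let $|a|_r$ be the number of players using $r$ in the action profile $a$. The system cost and the cost of player $i$ are
$$C(a)=\sum_r C_r(|a|_r),\qquad J_i(a)=\sum_{r\in a_i}F_r(|a|_r).$$
The profile $a$ is a (pure Nash) *equilibrium* if $J_i(a)\le J_i(b_i,a_{-i})$ for every player $i$ and each of her actions $b_i$.

The theorem compares three numbers.

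**The price of anarchy.** $\mathrm{PoA}(\mathcal G)$ is the supremum of $C(a)/C(b)$ over all games in $\mathcal G$, all equilibria $a$ with $C(a)>0$, and all profiles $b$. We read $c/0=\infty$ for $c>0$.

**The best smoothness bound.** $\mathrm{GPoA}(\mathcal G)$ is the infimum of $\lambda/(1-\mu)$ over the pairs $\lambda>0$, $\mu<1$ such that
$$\sum_i J_i(b_i,a_{-i})-\sum_iJ_i(a)+C(a)\le\lambda C(b)+\mu C(a)\tag{1}$$
holds for all games in $\mathcal G$ and all profiles $a,b$. If there is no such pair, it is $\infty$.

**The linear program.** Let $\mathcal I_R$ be the set of triples $(x,y,z)\in\{0,\dots,n\}^3$ such that

- $1\le x+y-z\le n$ and $z\le\min(x,y)$, and
- $x+y-z=n$ or $(x-z)(y-z)z=0$.

Let $\rho^*$ be the maximum of $\rho$ over $\nu\ge0$ and $\rho\in\mathbb R$ subject to
$$E_j(x,y,z):=C^j(y)-\rho C^j(x)+\nu\big[(x-z)F^j(x)-(y-z)F^j(x+1)\big]\ge0\tag{2}$$
for all $j$ and all $(x,y,z)\in\mathcal I_R$.

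**Theorem 1** (Chandan, Paccagnan and Marden [1, §3.2]).
$$\mathrm{PoA}(\mathcal G)=\mathrm{GPoA}(\mathcal G)=1/\rho^*.$$

The general model in [1] asks that $C$ be positive at every profile. We prove the theorem both with and without this restriction, including the case $\rho^*=0$.

## 2. Earlier proofs, and what is new

The inequalities $\mathrm{PoA}\le\mathrm{GPoA}\le1/\rho^*$ are routine, so the content of the theorem is tightness. I know of two earlier approaches.

**The geometric approach.** Roughgarden [5] proved that smoothness is tight for ordinary congestion games, where $C=\sum_iJ_i$. The proof in [1] extends his method. It views the constraints as half-planes, argues that the optimum is attained, and distinguishes three possible positions of the optimum. In two of them it extracts two tight constraints, builds a game on two cycles of resources with actions given by overlapping intervals modulo $n$, and checks its costs and equilibrium conditions. The third position needs a different game. (See also the authors' journal article [2]. The comparison here is with the text of [1].)

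**The duality approach.** For a single basis pair, [4] treats welfare games and [3] treats cost games. These proofs restrict to two actions per player, normalize, and relax the equilibrium conditions to their sum. They write the relaxation as a linear program with one variable per resource type, show that the relaxation loses nothing, and apply strong duality. Bilò [7] uses duality on a universal game with $4^n$ resources to prove a related tightness theorem. Recent extensions [8, 9] also begin by encoding games as the variables of a linear program.

Both approaches turn a solution of a linear program into an equilibrium of a game.

**What is new.** We argue in the opposite direction. We assume a bound on the price of anarchy and write down a smoothness parameter that certifies it, in formula (3). Tightness of smoothness is thus proved before loads, resource types or the program appear. After that, the constraints (2) need only be realized by arbitrary pairs of profiles rather than by equilibria, and a single resource does this.

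This removes the type variables, the analysis of the optimum and its three cases, the explicit cyclic games, and strong duality. It also shows that tightness does not depend on the congestion structure. Theorem 2, which to my knowledge is new, derives it from three closure properties of a class of games.

**Credit for the ingredients.**

- Lemma 1 isolates the symmetry behind the cyclic examples of [10, 5, 1]. For one basis pair, its conclusion is the exactness of the relaxation in [3, 4]. Letting each player take every role goes back to von Neumann's symmetrization of zero-sum games [11].
- Lemma 2 uses the familiar one-dimensional step from the proof of the Hahn–Banach theorem. The duality between smoothness and summed equilibrium conditions is due to Nadav and Roughgarden [6].
- The count and the reduction to $\mathcal I_R$ in Lemma 3 appear in [1, 3, 4].

No result of these papers is assumed below.

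## 3. Proof of Theorem 1

Fix a real number $\rho$. A *comparison* $X=(G,a,b)$ is a game $G\in\mathcal G$ with two arbitrary profiles. Put
$$g(X)=C(b)-\rho C(a),\qquad L_i(X)=J_i(b_i,a_{-i})-J_i(a),\qquad L(X)=\sum_iL_i(X).$$
So $L_i$ is what player $i$ loses by switching alone from $a_i$ to $b_i$. Consider the following two statements.

> $(\mathrm N)$ $\quad g(X)\ge0$ for every comparison in which $a$ is an equilibrium.
>
> $(\mathrm S_\nu)$ $\quad g(X)\ge\nu L(X)$ for every comparison.

**Sums.** Given finitely many comparisons $X_h$ and weights $t_h\ge0$, define the comparison $\sum_ht_hX_h$ as follows. Put the games on disjoint sets of resources, and multiply the resource functions of game $h$ by $t_h$. Allow player $i$ only two actions, which may coincide: the union $a_i$ of her $a$-actions and the union $b_i$ of her $b$-actions. A player absent from one of the games uses nothing there.

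The new game is in $\mathcal G$. Since the parts share no resources, $g$ and every $L_i$ add with the weights $t_h$. Since $b_i$ is the only deviation available to player $i$, the profile $a$ of a sum is an equilibrium exactly when all $L_i\ge0$.

**Lemma 1 (rotation).** *If $(\mathrm N)$ holds, then $L(X)\ge0$ implies $g(X)\ge0$.*

*Proof.* Let $X$ have $k$ players. Let $\hat X$ be the sum of $k$ copies of $X$, where in copy $h$ player $i$ takes the role of player $i+h \pmod k$. Every player takes every role once, so $L_i(\hat X)=L(X)\ge0$ for all $i$. Thus $(\mathrm N)$ applies to $\hat X$, and $0\le g(\hat X)=k\,g(X)$. ∎

**Lemma 2 (tightness).** *$(\mathrm N)$ holds if and only if $(\mathrm S_\nu)$ holds for some $\nu\ge0$.*

*Proof.* If $a$ is an equilibrium then $L\ge0$, so $(\mathrm S_\nu)$ implies $(\mathrm N)$.

Now assume $(\mathrm N)$. Suppose first that some comparison has $L>0$, and put
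$$\nu=\inf\left\{\frac{g(X)}{L(X)}\;:\;L(X)>0\right\}.\tag{3}$$
By Lemma 1, $\nu\ge0$. Let $Y$ be any comparison. If $L(Y)>0$, then $g(Y)\ge\nu L(Y)$ by definition. If $L(Y)\le0$, take any $X$ with $L(X)>0$ and set $t=-L(Y)/L(X)\ge0$. Then $L(tX+Y)=0$, so Lemma 1 gives
$$g(Y)\ge-t\,g(X)=\frac{g(X)}{L(X)}\,L(Y).\tag{4}$$
Letting $g(X)/L(X)$ tend to $\nu$ gives $g(Y)\ge\nu L(Y)$.

If no comparison has $L>0$, then no unilateral move changes the mover's cost. Otherwise the two profiles involved, in a suitable order, would form a comparison with $L>0$. Hence $L\equiv0$, and Lemma 1 gives $(\mathrm S_0)$. ∎

**Lemma 3 (one resource).** *For $\nu\ge0$, $(\mathrm S_\nu)$ holds if and only if $(\nu,\rho)$ is feasible in the linear program.*

*Proof.* Suppose resource $r$ is used by $x$ players in $a$, by $y$ players in $b$, and by $z$ players in both. Among the unilateral switches, $x-z$ leave $r$ and save $F_r(x)$, while $y-z$ join $r$ and pay $F_r(x+1)$. The others do not change what the switching player pays for $r$. So $r$ contributes exactly $\sum_j\alpha_r^jE_j(x,y,z)$ to $g-\nu L$.

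The possible triples are those with $0\le x,y\le n$ and
$$\max(0,\,x+y-n)\le z\le\min(x,y).$$
Each occurs in the game with one resource, carrying $(C^j,F^j)$, which each of $n$ players may use or not. Hence $(\mathrm S_\nu)$ holds if and only if every $E_j$ is nonnegative on all these triples.

Finally, $E_j(0,0,0)=0$ and $E_j$ is affine in $z$. So it suffices to check the nonzero triples in which $z$ is an endpoint of its range. These are exactly the triples of $\mathcal I_R$. ∎

**Proof of Theorem 1.** For $\rho>0$, statement $(\mathrm N)$ says that $\mathrm{PoA}\le1/\rho$. By Lemmas 2 and 3,
$$\mathrm{PoA}\le1/\rho\iff(\mathrm S_\nu)\text{ holds for some }\nu\ge0\iff(\nu,\rho)\text{ is feasible for some }\nu\ge0.$$
Since $(0,0)$ is always feasible, $\rho^*=1/\mathrm{PoA}$.

For $\rho>0$, statement $(\mathrm S_0)$ is false, because some one-resource comparison has $C(b)=0<C(a)$. So we may write $\nu>0$ in the equivalences above. The substitution $\nu=1/\lambda$, $\rho=(1-\mu)/\lambda$ is a bijection from $\{\lambda>0,\ \mu<1\}$ to $\{\nu>0,\ \rho>0\}$. It turns (1) into $(\mathrm S_\nu)$, and $\lambda/(1-\mu)$ into $1/\rho$. Hence $\mathrm{GPoA}=\mathrm{PoA}$. ∎

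**Excluding zero costs and empty actions changes nothing.** Choose $j$ and $\ell$ with $C^j(\ell)>0$. Given any comparison, add players with a single empty action until there are $n$. Add a new resource carrying $\varepsilon(C^j,F^j)$, where $\varepsilon>0$, to all actions of the first $\ell$ players. Add a new resource with zero coefficients to all actions of all players.

Now every action is nonempty and $C$ is everywhere positive. The equilibria and $L$ are unchanged, and $C$ has increased by the constant $\varepsilon C^j(\ell)$. Letting $\varepsilon\to0$ shows that each of $(\mathrm N)$ and $(\mathrm S_\nu)$ holds on the restricted class if and only if it holds on $\mathcal G$. So the two classes have the same $\mathrm{PoA}$ and the same $\mathrm{GPoA}$.

## 4. What else the same proof gives

Nothing in this section is needed for Theorem 1.

### 4.1 Tightness for closed classes of games

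Consider arbitrary finite games with real-valued costs $C$ and $J_i$, up to renaming of actions. Call a class $\mathcal K$ of such games *closed* if it is preserved by:

1. permuting the players of a game;
2. deleting actions, leaving each player at least one;
3. playing two games in parallel, so that each player chooses an action in each game she belongs to, and the players' costs and the system costs add.

The number of players need not be bounded, and closure under scaling is not required.

**Theorem 2.** *Let $\mathcal K$ be closed and let $\rho\in\mathbb R$. Then $(\mathrm N)$ holds on $\mathcal K$ if and only if $(\mathrm S_\nu)$ holds on $\mathcal K$ for some $\nu\ge0$. If moreover $C\ge0$ and $\sup C(a)/C(b)=\infty$ over all comparisons with $C(a)>0$, then $\mathrm{PoA}(\mathcal K)=\mathrm{GPoA}(\mathcal K)$.*

*Proof.* Operations 2 and 3 provide sums of comparisons with integer weights. Together with operation 1, this is all that Lemma 1 uses.

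Lemma 2 uses a real weight only to obtain (4). Instead, for a positive integer $q$, put $p=\lceil qt\rceil$. Then $L(pX+qY)\ge0$, so Lemma 1 gives $g(Y)\ge-(p/q)\,g(X)$. Letting $q\to\infty$ gives (4).

Under the additional hypotheses, $(\mathrm S_0)$ fails for every $\rho>0$. The substitution in the proof of Theorem 1 then gives $\mathrm{PoA}(\mathcal K)=\mathrm{GPoA}(\mathcal K)$. ∎

For example, take all ordinary congestion games whose latency functions lie in a given nonempty set of positive functions. This class is closed. Its cost ratios are unbounded, since a lone player may choose between one resource and many copies of it. Here $C=\sum_iJ_i$, so (1) is ordinary smoothness. We recover Roughgarden's theorem [5] that smoothness is tight for these classes, with no separate treatment of infinite sets of latency functions.

### 4.2 Welfare games

The welfare analogue of Theorem 1 is stated without proof in [1, §4.2]. There the basis pairs are $(W^j,F^j)$, with $W^j\ge0$ not all zero. They define a welfare $W$ and utilities $U_i$, and $\mathrm{PoA}$ is the supremum of $W(b)/W(a)$ with $a$ an equilibrium.

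Lemmas 1–3 never use the sign of $C$, so they apply to $C=-W$ and $J_i=-U_i$. Now $g=\rho W(a)-W(b)$, and $(\mathrm N)$ says that $\mathrm{PoA}\le\rho$. Hence $\mathrm{PoA}$ is the least $\rho$ for which some $\nu\ge0$ satisfies
$$W^j(y)-\rho W^j(x)+\nu\big[(x-z)F^j(x)-(y-z)F^j(x+1)\big]\le0$$
for all $j$ and all $(x,y,z)\in\mathcal I_R$. It is infinite if there is no such $\rho$.

Again $(\mathrm S_0)$ fails, because $W(a)=0<W(b)$ is possible. For $\nu=1/\lambda$ and $\rho=(1+\mu)/\lambda$, statement $(\mathrm S_\nu)$ is the welfare smoothness inequality
$$\sum_iU_i(b_i,a_{-i})-\sum_iU_i(a)+W(a)\ge\lambda W(b)-\mu W(a).$$
So the best smoothness bound $(1+\mu)/\lambda$ also equals $\mathrm{PoA}$.

### 4.3 A small worst-case game

The proof in [1] also produces a worst-case game. Our proof does not need one, but it yields one of the same size.

**Corollary 3.** *Some game in $\mathcal G$ with at most $2n$ resources and at most two actions per player has price of anarchy $1/\rho^*$.*

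*Proof.* Let $T$ be the finite set of all comparisons in the $m$ one-resource games of Lemma 3. Call the following comparisons *tests*:

- each $X\in T$ with $L(X)\ge0$;
- each sum $tX+Y$ with $X,Y\in T$, $L(X)>0\ge L(Y)$ and $t=-L(Y)/L(X)$.

There are finitely many tests, and they do not depend on $\rho$. Some test has $C(a)>0$: take $a=b$ of positive cost. Among such tests, let $Z$ minimize $C(b)/C(a)$, and call the minimum $\rho_0$.

For $\rho=\rho_0$, every test has $g\ge0$. This is all that the proof of Lemma 2 needs when $X$ and $Y$ range only over $T$. So some $\nu\ge0$ satisfies $g\ge\nu L$ on $T$. These inequalities include all the constraints (2), so $\rho_0\le\rho^*$.

The rotation $\hat Z$ from Lemma 1 has at most $2n$ resources and at most two actions per player. Its profile $a$ is an equilibrium, and $C(a)/C(b)=1/\rho_0\ge1/\rho^*$. Theorem 1 gives equality. ∎

If $\rho^*>0$, every profile of this game costs at least $\rho^*C(a)>0$, so the game also meets the positivity convention of [1].

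As an illustration, take the basis pair $(x^2,x)$ and $n=3$. The one-resource comparisons with triples $(1,1,0)$ and $(2,1,0)$ have $(C(a),C(b),L)$ equal to $(1,1,1)$ and $(4,1,-1)$. Their sum has $(5,2,0)$. Rotating it gives the classical lower bound $5/2$ for linear latencies [10].

## References

1. R. Chandan, D. Paccagnan and J. R. Marden. *When smoothness is not enough: toward exact quantification and optimization of the price of anarchy.* arXiv:1911.07823. Preliminary version: IEEE CDC 2019, arXiv:1904.10915.
2. R. Chandan, D. Paccagnan and J. R. Marden. *Methodologies for quantifying and optimizing the price of anarchy.* IEEE Transactions on Automatic Control (2024), 7742–7757.
3. R. Chandan, D. Paccagnan and J. R. Marden. *Optimal price of anarchy in cost-sharing games.* American Control Conference 2019. arXiv:1903.06288.
4. D. Paccagnan, R. Chandan and J. R. Marden. *Utility design for distributed resource allocation, Part I: characterizing and optimizing the exact price of anarchy.* arXiv:1807.01333.
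5. T. Roughgarden. *Intrinsic robustness of the price of anarchy.* Journal of the ACM 62(5), 2015.
6. U. Nadav and T. Roughgarden. *The limits of smoothness: a primal-dual framework for price of anarchy bounds.* WINE 2010.
7. V. Bilò. *On the robustness of the approximate price of anarchy in generalized congestion games.* arXiv:1412.0845.
8. C. Hill, B. Collins and P. N. Brown. *On the fragility of worst-case Nash equilibria in atomic congestion games.* arXiv:2609.12220.
9. V. Singh and P. N. Brown. *Deriving the pure price of anarchy for networked resource allocation games.* arXiv:2609.12077.
10. G. Christodoulou and E. Koutsoupias. *The price of anarchy of finite congestion games.* STOC 2005.
11. G. W. Brown and J. von Neumann. *Solutions of games by differential equations.* In Contributions to the Theory of Games I, Princeton University Press, 1950.
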